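\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\cc}{\mathfrak c}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\AL}{\mathbf L}
\newcommand{\AO}{\mathbf O}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}

\title[Collectionwise normality after Souslin forcing]
{On the failure of collectionwise normality in locally compact,
normal spaces after Souslin forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 54D15, 54D45, 54A35; Secondary 03E35, 03E50, 03E65}
\keywords{locally compact, normal, collectionwise normal, Souslin tree,
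PFA$(S)[S]$}

\begin{document}

\begin{abstract}
We show that PFA$^{++}(S)[S]$ implies there is a locally compact, first
countable, normal, collectionwise Hausdorff space which is not
collectionwise normal. Such a space exists whenever one forces with a
Souslin tree over a model in which CH fails and Martin's Axiom holds for
partial orders with property K.
\end{abstract}

\maketitle

A line of work running through \cite{LT1}, \cite{LT2}, \cite{T} and
\cite{DT} studies locally compact normal spaces in models obtained by
forcing with a Souslin tree $S$ over a forcing axiom for partial orders
that preserve $S$. The forcing axiom produces closed discrete sets, the
generic branch causes normality to separate their points, and
paracompactness follows for large classes of spaces. The strongest
separation one could hope for from this method is the conclusion of
Balogh's theorem \cite{Ba}: after adjoining supercompact many Cohen or
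random reals, \emph{every locally compact normal space is collectionwise
normal}. We show that the method cannot reach that conclusion, however the
ground model is prepared. Collectionwise normality fails already for
$\aleph_1$ closed sets in a first countable space.

\begin{definition}
A space is \textbf{$\aleph_1$-collectionwise normal} if the members of
each discrete family of at most $\aleph_1$ closed sets have pairwise
disjoint open neighborhoods. It is \textbf{(strongly) collectionwise
Hausdorff} if the points of each closed discrete set have a disjoint
(discrete) family of open neighborhoods.
\end{definition}

All spaces are Hausdorff. MA(K) is Martin's Axiom for partial orders with
property K, that is, those in which every uncountable set has an
uncountable pairwise compatible subset.

\begin{theorem}\label{main}
Assume MA(K) $+\ \neg$CH. Then, both in the ground model and after forcing
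with any Souslin tree, there is a locally compact normal space which is not
$\aleph_1$-collectionwise normal. The space is locally countable (hence
first countable), countably paracompact and strongly collectionwise
Hausdorff, and it includes no perfect pre-image of $\omega_1$.

In particular, there is such a space after forcing with $S$ over any model
of PFA$(S)+\cc=\aleph_2$, and PFA$^{++}(S)[S]$ implies there is one.
\end{theorem}

By Balogh's theorem, and granted the consistency of a supercompact
cardinal, no such space can be built in ZFC. The closest earlier example is
that of Daniels and Gruenhage \cite{DG}, who obtained a perfectly normal,
locally compact, collectionwise Hausdorff space which is not collectionwise
normal. They used $\diamondsuit^*$, which implies CH. Under MA $+\ \neg$CH
there are the familiar examples made from $Q$-sets, but these are not
collectionwise Hausdorff, and so lose their normality when one forces with
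a Souslin tree.

Indeed, forcing with a Souslin tree makes all normal first countable spaces
collectionwise Hausdorff for sets of size $\aleph_1$ \cite{LT1}, and Dow
and Tall \cite{DT} proved that MM$(S)[S]$ does the same for locally compact
normal spaces. Theorem~\ref{main} says that points cannot be replaced by
closed sets in either result. It also shows that the paracompactness
theorem of Larson and Tall \cite{LT2} for locally compact, hereditarily
normal spaces without perfect pre-images of $\omega_1$ leaves not even
collectionwise normality behind when ``hereditarily'' is dropped. It was
known from an example of Weiss \cite{W} that paracompactness can be lost;
see \cite{T}.

\medskip
The construction uses two axioms. ``Almost all'' will mean ``all but
finitely many''.

\medskip
\noindent $\AL$: \emph{For every family $\mathcal F\subseteq\omega^\omega$
of size $<\cc$ there is a function $\varphi$ on $\omega$, with
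$|\varphi(i)|\le 2^i$ for all $i$, such that each $f\in\mathcal F$
satisfies $f(i)\in\varphi(i)$ for almost all $i$.}
\medskip

By a theorem of Bartoszy\'nski, $\AL$ is equivalent to
$\operatorname{add}(\mathcal N)=\cc$, where $\mathcal N$ is the ideal of
null sets. It implies that $\cc$ is regular and that $\bb=\cc$. It follows
from Martin's Axiom for $\sigma$-linked partial orders, and so from MA(K).
See \cite{BJ} for these facts.

Let $\Lambda$ be the set of countable limit ordinals. For each
$\xi\in\Lambda$ fix an increasing sequence $\langle\xi(k):k<\omega\rangle$
cofinal in $\xi$.

\begin{definition}
A set $T\subseteq(\Lambda\setminus\{\xi\})\times\omega$ is
\textbf{$\xi$-sparse} if, for each $k$, almost all $(\eta,m)\in T$ satisfy
$\eta>\xi(k)$ and $m\ge k$. An \textbf{orientation} is a function $o$ on
$[\Lambda]^2\times\omega$ with $o(a,m)\in a$ for all $(a,m)$.
\end{definition}

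A $\xi$-sparse set has only finitely many members with a given second
coordinate, so it is countable. For each $\zeta<\xi$ it has only finitely
many members with first coordinate $\le\zeta$. Subsets and finite unions of
$\xi$-sparse sets are $\xi$-sparse.

\medskip
\noindent $\AO$: \emph{For every family of fewer than $\cc$ pairs
$(\xi,T)$ with $T$ $\xi$-sparse, there is an orientation $o$ such that, for
each $(\xi,T)$ in the family, $o(\{\xi,\eta\},m)=\xi$ for almost all
$(\eta,m)\in T$.}
\medskip

Most of our work goes into proving:

\begin{lemma}\label{space}
$\AL+\AO+\neg$CH implies there is a space as in Theorem~\ref{main}.
\end{lemma}

Afterwards we check that MA(K) implies $\AO$, and that forcing with a
Souslin tree preserves both axioms.

Several ingredients are borrowed. The isolated points of the space carry
labels as in Bing's Example G \cite{Bi}. Working with the traces of a
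subset of $\omega_1$ on countable ordinals, rather than with the set
itself, is an idea of Fleissner \cite{F1}, \cite{F2}. The closed sets that
cannot be separated are versions of van Douwen's line \cite{vD2}, and
$\bb=\cc$ is used to keep closed sets closed, as in \cite{vD1}. What is new
is the way these are combined. We add $\cc$ many convergent sequences, each
of which respects only the traces listed before it. A subset of $\omega_1$
is therefore respected by all sequences from some stage on, and $\AO$ takes
care of the fewer than $\cc$ earlier ones.

\medskip
Assume $\AL+\AO+\neg$CH until Lemma~\ref{space} has been proved. Let
$C=2^\omega$, with basic clopen sets $[s]$ for $s\in2^{<\omega}$, and let
$Q\subseteq C$ be countable and dense. We identify each $A\subseteq\Lambda$
with its characteristic function, so that $\cP(\Lambda)$ is a compact
space.

\begin{definition}
A \textbf{test} is a continuous function $u:\cP(\Lambda)\to2$. It depends
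on only finitely many coordinates, its \textbf{support}. A \textbf{type} is
a quadruple $\tau=(a,q,u,m)$ with $a\in[\Lambda]^2$, $q\in Q$, $u$ a test,
and $m\in\omega$. The members of $a$ are its \textbf{ends}, $q$ is its
\textbf{position}, and $m$ is its \textbf{height}. If $a=\{\xi,\eta\}$,
then $\tau$ is
\begin{itemize}
\item \textbf{$k$-deep at $\xi$} if $\eta>\xi(k)$ and $m\ge k$;
\item \textbf{correct for $A$ at $\xi$} if $u(A)=A(\xi)$.
\end{itemize}
An \textbf{edge} is a pair $e=(\tau,n)$ with $\tau$ a type and
$n\in\omega$. We apply all these terms to an edge by way of its type. We
write $\pi(e)$, $u_e$, $m(e)$ and $n(e)$ for $q$, $u$, $m$ and $n$, and
$o(e)$ for $o(a,m)$ when $o$ is an orientation.
\end{definition}

Let $E$ be the set of edges, and $E_\xi$ the set of those having $\xi$ as
an end. Note that $|E|=\aleph_1$.

\begin{definition}
A set $Z\subseteq E_\xi$ is \textbf{rich at $\xi$} if for all
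$k\in\omega$, $s\in2^{<\omega}$ and finite $\cA\subseteq\cP(\Lambda)$ there
is a type $\tau$ such that:
\begin{itemize}
\item $\tau$ is $k$-deep at $\xi$ and has position in $[s]$;
\item $\tau$ is correct at $\xi$ for every $A\in\cA$;
\item $(\tau,n)\in Z$ for infinitely many $n$.
\end{itemize}
\end{definition}

\begin{lemma}\label{rich}
Let $Z$ be rich at $\xi$.
\begin{enumerate}
\item[(a)] Some countable subset of $Z$ is rich at $\xi$.
\item[(b)] Let $x\in C$, $g\in\omega^\omega$, and
$\cA\subseteq\cP(\Lambda)$ with $|\cA|<\cc$. There are $e_i\in Z$
$(i<\omega)$ such that $e_i$ is $i$-deep at $\xi$,
$\pi(e_i)\in[x\res i]$, $n(e_i)>g(m(e_i))$, and, for each $A\in\cA$, almost
all $e_i$ are correct for $A$ at $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $k$, $s$ and $r\ge1$. Consider the types which are $k$-deep at $\xi$,
have position in $[s]$, and have infinitely many edges in $Z$. For each of
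them, the set of $(A_1,\dots,A_r)$ such that it is correct at $\xi$ for all
the $A_j$ is open in $\cP(\Lambda)^r$. By richness these open sets form a
cover. By compactness, a finite set $R(k,s,r)$ of such types already gives
a cover. For (a), keep those edges of $Z$ whose types lie in some
$R(k,s,r)$.

For (b), let $R_i=R(i,x\res i,2^i)$. Let $b_i\subseteq\Lambda$ be a finite
set containing $\xi$ and including the supports of the tests occurring in
$R_i$. Apply $\AL$ to the functions $i\mapsto A\cap b_i$, for $A\in\cA$.
We get sets $\varphi(i)\subseteq\cP(b_i)$ of size at most $2^i$ such that,
for each $A\in\cA$, $A\cap b_i\in\varphi(i)$ for almost all $i$. Choose
$\tau_i\in R_i$ correct at $\xi$ for every member of $\varphi(i)$. Whether
$\tau_i$ is correct for $A$ at $\xi$ depends only on $A\cap b_i$, so each
$A\in\cA$ is as required. Finally, let $e_i=(\tau_i,n)\in Z$ with $n$
sufficiently large.
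\end{proof}

We now build the space. Its underlying set is $X=E\cup F$, where
$F=\Lambda\times C$. Put $F_\xi=\{\xi\}\times C$, and extend $\pi$ to $X$
by $\pi(\xi,x)=x$. Fix the following lists.
\begin{itemize}
\item $\langle x_\gamma:\gamma<\cc\rangle$ lists $C$ without repetition.
\item $\langle A_\gamma:\gamma<\cc\rangle$ lists the countable subsets of
$\Lambda$.
\item $\langle(\xi_\gamma,Z_\gamma):\gamma<\cc\rangle$ lists the pairs
$(\xi,Z)$ with $Z$ countable and rich at $\xi$. There are such pairs, since
$E_\xi$ is rich at $\xi$.
\end{itemize}
A \emph{task} is a sequence $\langle D_j:j<\omega\rangle$ of countable
subsets of $C$ such that $\bigcap_j\overline{D_j}$ is uncountable, and
hence of size $\cc$. There are $\cc$ tasks. For each of them there are
$\cc$ ordinals $\gamma$ with
\[
\textstyle\bigcup_jD_j\subseteq\{x_\delta:\delta<\gamma\}
\quad\text{and}\quad x_\gamma\in\bigcap_j\overline{D_j}.
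\]
So we may assign such a $\gamma$ to each task, distinct tasks receiving
distinct ordinals.

Let $X_\gamma=E\cup(\Lambda\times\{x_\delta:\delta<\gamma\})$. By recursion
we topologize the $X_\gamma$ for $\gamma\le\cc$. Along the way we choose
orientations $o_\beta$ and functions $g_\beta\in\omega^\omega$ for
$\beta<\cc$. Call an edge $e$ \emph{$\beta$-low} if
$n(e)\le g_\beta(m(e))$, and \emph{$\beta$-high} otherwise. For
$\delta<\beta$, let $B(\xi,\beta,\delta)$ be the set of $e\in E_\xi$ such
that
\begin{itemize}
\item $e$ is $\beta$-low and $o_\beta(e)\ne\xi$, or
\item $e$ is $\beta$-high and is not correct for $A_\delta$ at $\xi$.
\end{itemize}
A neighborhood $N$ of $(\xi,x)$ is \emph{good} if it is countable, compact
and open, $N\subseteq F_\xi\cup E_\xi$, and for each $k$ almost all edges
in $N$ are $k$-deep at $\xi$.

\begin{lemma}\label{build}
The topologies, the $o_\beta$ and the $g_\beta$ can be chosen so that the
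following hold in $X=X_\cc$.
\begin{enumerate}
\item $X$ is Hausdorff, each $X_\gamma$ is an open subspace, the edges are
isolated, and $\pi$ is continuous.
\item Each point of $F$ has a good neighborhood.
\item If $\delta<\beta$, then $(\xi,x_\delta)$ has a neighborhood in which
every edge $e$ is $\beta$-low and has $o_\beta(e)=\xi$.
\item No set $B(\xi,\beta,\delta)$ has a limit point in $F_\xi$.
\item If $\langle D_j:j<\omega\rangle$ is a task, then for each $\xi$ some
point of $F_\xi$ is a limit point of all the sets $\{\xi\}\times D_j$.
\item Every set which is rich at $\xi$ has a limit point in $F_\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Countable compact spaces are zero-dimensional. So a point with one good
neighborhood has a base of good neighborhoods. Deleting finitely many edges
from a good neighborhood leaves it good.

Let $X_0=E$ be discrete. At limit stages take the union, with the earlier
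spaces open. Suppose that $X_\gamma$ has been topologized, and that (1)--(4)
hold in $X_\gamma$ for all $\beta<\gamma$.

We first choose $o_\gamma$ and $g_\gamma$. Fix a good neighborhood $N$ of
each point $(\xi,x_\delta)$ with $\delta<\gamma$. There are at most
$\aleph_1\cdot|\gamma|<\cc$ of these. Each $N$ contains only finitely many
edges of each height. The pairs $(\eta,m)$ such that $N$ contains an edge
with ends $\xi,\eta$ and height $m$ form a $\xi$-sparse set. By $\AO$ there
is thus an $o_\gamma$ such that, for each $N$, $o_\gamma(e)=\xi$ for almost
all edges $e\in N$. By $\bb=\cc$ there is a $g_\gamma$ which eventually
dominates each $g_\beta$ with $\beta<\gamma$, and each of the functions
\[
m\mapsto\max\{n(e):e\in N\cap E,\ m(e)=m\}\qquad(\max\emptyset=0).
\]
Then almost all edges in each $N$ are $\gamma$-low. Deleting the
exceptional edges gives (3) for $\beta=\gamma$. It follows that (4) holds
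in $X_\gamma$ for $\beta=\gamma$ as well.

Next fix $\xi\in\Lambda$. We shall define compact open sets
$M_i\subseteq X_\gamma\cap(F_\xi\cup E_\xi)$, $i<\omega$, such that:
\begin{enumerate}
\item[(i)] $M_i$ is countable, $\pi[M_i]\subseteq[x_\gamma\res i]$, and all
edges in $M_i$ are $i$-deep at $\xi$;
\item[(ii)] for each $k$, almost all edges in $M_i$ are $k$-deep at $\xi$;
\item[(iii)] if $\delta<\beta\le\gamma$, then
$M_i\cap B(\xi,\beta,\delta)=\emptyset$ for almost all $i$.
\end{enumerate}

If no task is assigned to $\gamma$, let each $N_i$ be empty. If
$\langle D_j:j<\omega\rangle$ is assigned to $\gamma$, choose
$y_i\in[x_\gamma\res i]\cap\bigcup_jD_j$ so that each $D_j$ contains $y_i$
for infinitely many $i$. Let $N_i$ be a good neighborhood of $(\xi,y_i)$ in
$X_\gamma$ satisfying (i). For $\delta<\beta\le\gamma$, the set
$N_i\cap B(\xi,\beta,\delta)$ has no limit point in the compact set $N_i$,
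and so is finite. There are fewer than $\bb$ such pairs $(\beta,\delta)$.
Hence, having enumerated the edges of each $N_i$, we can delete finitely
many edges from each so that the $N_i$ satisfy (iii).

If $\xi\ne\xi_\gamma$, put $M_i=N_i$. If $\xi=\xi_\gamma$, apply
Lemma~\ref{rich}(b) to $Z_\gamma$, $x_\gamma$, $g_\gamma$ and
$\{A_\delta:\delta<\gamma\}$, and put $M_i=N_i\cup\{e_i\}$. Let
$\delta<\beta\le\gamma$. Since $m(e_i)\ge i$ and $g_\gamma$ eventually
dominates $g_\beta$, almost all $e_i$ are $\beta$-high. Almost all are also
correct for $A_\delta$ at $\xi$. So (iii) still holds.

Now declare $X_\gamma$ open in $X_{\gamma+1}$, and take as basic
neighborhoods of $(\xi,x_\gamma)$ the sets
\[
V_k(\xi)=\{(\xi,x_\gamma)\}\cup\bigcup_{i\ge k}M_i\qquad(k<\omega).
\]
These are countable, compact and open. By (i) and (ii) they are good, and
by (i) $\pi$ remains continuous. By (iii), (4) holds at the new points for
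$\beta\le\gamma$.

To see that $X_{\gamma+1}$ is Hausdorff, note that $\pi$ separates
$(\xi,x_\gamma)$ from every point of $F\cap X_\gamma$. An edge $e$ lies
outside $V_k(\xi)$ once $k>m(e)$. Finally, if $\xi<\eta$, then $V_k(\xi)$
and $V_k(\eta)$ can only share edges with ends $\xi$ and $\eta$, and
$V_k(\eta)$ contains no such edge once $\eta(k)\ge\xi$.

This finishes the recursion. The sequence $(\xi,y_i)$ converges to
$(\xi,x_\gamma)$, which gives (5). The sequence $e_i$ converges to
$(\xi_\gamma,x_\gamma)$, which together with Lemma~\ref{rich}(a) gives (6).
\end{proof}

Thus $X$ is locally compact and locally countable. By (2),
$\{F_\xi:\xi\in\Lambda\}$ is a discrete family of closed sets, and the
edges of any fixed height form a closed discrete set.

\begin{lemma}\label{notcwn}
The sets $F_\xi$ do not have pairwise disjoint open neighborhoods.
\end{lemma}

\begin{proof}
Let $W_\xi\supseteq F_\xi$ be open. By (6), $E_\xi\setminus W_\xi$ is not
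rich at $\xi$. Let $k_\xi$, $s_\xi$ and $\cA_\xi$ witness this. That is, if
a type is $k_\xi$-deep at $\xi$, has position in $[s_\xi]$, and is correct
at $\xi$ for every member of $\cA_\xi$, then almost all its edges lie in
$W_\xi$.

By pressing down, there are $k$, $s$, $\zeta$ and a stationary set of $\xi$
for which $k_\xi=k$, $s_\xi=s$ and $\xi(k)=\zeta$. Pass to an uncountable
subset on which the $\cA_\xi$ form a $\Delta$-system with root $\cA$. Choose
distinct $\xi,\eta$ in it with $A(\xi)=A(\eta)$ for all $A\in\cA$. Every
function from a finite subset of $\cP(\Lambda)$ to $2$ extends to a test.
So there is a test $u$ with $u(A)=A(\xi)$ for $A\in\cA_\xi$, and
$u(A)=A(\eta)$ for $A\in\cA_\eta$.

Take $q\in Q\cap[s]$. Since $\xi,\eta>\zeta$, the type
$(\{\xi,\eta\},q,u,k)$ is $k$-deep at both of its ends. Therefore almost
all its edges lie in $W_\xi\cap W_\eta$.
\end{proof}

Call $D\subseteq F$ a \emph{transversal} if it meets each $F_\xi$ in at
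most one point. Transversals are closed and discrete.

\begin{lemma}\label{tools}
\begin{enumerate}
\item[(a)] If $H_j$ $(j<\omega)$ are closed subsets of $F_\xi$ with empty
intersection, then $\bigcap_j\overline{\pi[H_j]}$ is countable. Every closed
discrete subset of $F_\xi$ is countable.
\item[(b)] For each $A\subseteq\Lambda$ there is a clopen set $W(A)$ with
$W(A)\cap F=A\times C$.
\item[(c)] If $D$ is a transversal and $U_d$ is a neighborhood of $d$ for
each $d\in D$, then there is a discrete family of compact open sets $N_d$
with $d\in N_d\subseteq U_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $D_j$ be countable and dense in $\pi[H_j]$. If the intersection
were uncountable, then $\langle D_j:j<\omega\rangle$ would be a task, and
(5) would give a point of $\bigcap_jH_j$. If $H\subseteq F_\xi$ is
uncountable, apply (5) to the task all of whose terms are one countable
dense subset of $\pi[H]$. This gives a limit point of $H$.

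(b) Since $\cc$ is regular and larger than $\aleph_1$, there is a
$\beta<\cc$ such that every $A\cap\alpha$, for $\alpha<\omega_1$, equals
$A_\delta$ for some $\delta<\beta$. Let $W(A)$ consist of $A\times C$, the
$\beta$-low edges $e$ with $o_\beta(e)\in A$, and the $\beta$-high edges
$e$ with $u_e(A)=1$.

Let $N$ be a good neighborhood of a point $(\xi,x)$. Choose a countable
$\alpha>\xi$ which includes the support of $u_e$ for every edge $e\in N$.
Choose $\delta<\beta$ with $A_\delta=A\cap\alpha$. By (4),
$N'=N\setminus B(\xi,\beta,\delta)$ is a neighborhood of $(\xi,x)$. A
$\beta$-low edge $e\in N'$ has $o_\beta(e)=\xi$. A $\beta$-high edge
$e\in N'$ has
\[
u_e(A)=u_e(A_\delta)=A_\delta(\xi)=A(\xi).
\]
So $N'\subseteq W(A)$ if $\xi\in A$, and $N'\cap W(A)=\emptyset$ otherwise.
As the edges are isolated, $W(A)$ is clopen.

(c) Since $|D|\le\aleph_1$, there is a $\beta$ with $0<\beta<\cc$ and
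$D\subseteq X_\beta$. For $d\in D\cap F_\xi$, use (3) to choose a good
$N_d\subseteq U_d$ in which every edge $e$ is $\beta$-low and has
$o_\beta(e)=\xi$. These sets are pairwise disjoint. If $N$ is a good
neighborhood of a point of $F_\eta$, then so is $N\setminus B(\eta,\beta,0)$
by (4), and this set misses $N_d$ whenever $d\notin F_\eta$. So the family
is discrete.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{space}]
By Lemma~\ref{notcwn}, $X$ is not $\aleph_1$-collectionwise normal. We
verify the remaining properties.

\emph{$X$ is normal.} Let $H$ and $K$ be disjoint closed sets. We claim
that $H\cap F$ is covered by countably many clopen sets missing $K\cap F$.
For $s\in2^{<\omega}$, let
\[
A^s=\{\xi\in\Lambda:[s]\cap\pi[K\cap F_\xi]=\emptyset\}.
\]
The clopen set $W(A^s)\cap\pi^{-1}([s])$ misses $K\cap F$. If
$(\xi,x)\in H$ lies in none of these sets, then
$x\in\overline{\pi[H\cap F_\xi]}\cap\overline{\pi[K\cap F_\xi]}$. By
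Lemma~\ref{tools}(a), there are only countably many such $x$ for each
$\xi$. So the rest of $H\cap F$ is a union of countably many transversals.
By Lemma~\ref{tools}(c), each of these is included in a clopen set missing
$K$. This proves the claim.

Let $G_j$ $(j<\omega)$ be the clopen sets so obtained, and let $G'_j$ be
those obtained by interchanging $H$ and $K$. Then
\[
U=\bigcup_j\Bigl(G_j\setminus\bigcup_{i\le j}G'_i\Bigr)
\quad\text{and}\quad
V=\bigcup_j\Bigl(G'_j\setminus\bigcup_{i\le j}G_i\Bigr)
\]
are disjoint open sets about $H\cap F$ and $K\cap F$. Since the edges are
isolated, $(U\setminus K)\cup(H\cap E)$ and $(V\setminus H)\cup(K\cap E)$
are disjoint open sets about $H$ and $K$.

\emph{$X$ is countably paracompact.} Let $H_j$ be a decreasing sequence of
closed sets with empty intersection. By normality it suffices to expand the
$H_j$ to open sets with empty intersection. For this it is enough to cover
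$X$ by countably many closed sets, each of which misses some $H_j$. The
sets
\[
\{(\xi,x):x\in[s]\text{ and }[s]\cap\pi[H_j\cap F_\xi]=\emptyset\}
\qquad(s\in2^{<\omega},\ j<\omega)
\]
are of this kind. By Lemma~\ref{tools}(a), they cover all of $F$ except for
countably many transversals. Those transversals, and the sets of edges of a
fixed height, are closed and discrete. Each of these countably many closed
discrete sets $D$ is the union of the closed sets $D\setminus H_j$.

\emph{$X$ is strongly collectionwise Hausdorff.} Let $D$ be closed and
discrete. By Lemma~\ref{tools}(a), $D\cap F$ is a disjoint union of
transversals $D^j$, $j<\omega$. Expand each $D^j$ to a discrete family of
compact open sets $N_d$ with $N_d\cap D=\{d\}$. For $d\in D^j$, remove from
$N_d$ the clopen set $\bigcup\{N_{d'}:d'\in D^i,\ i<j\}$. The resulting
sets, together with the singletons of $D\cap E$, are pairwise disjoint
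neighborhoods of the points of $D$. By normality they can be shrunk to a
discrete family.

\emph{$X$ includes no perfect pre-image of $\omega_1$.} Such a pre-image is
countably compact and not compact, so it suffices to show that every
countably compact $Y\subseteq X$ is compact. Now $Y$ meets only finitely
many $F_\xi$. On each countably compact set $Y\cap F_\xi$, the map $\pi$ is
a continuous injection into a metrizable space. It is therefore closed onto
its image, and so is an embedding. Thus $Y\cap F$ is compact. The part of
$Y$ outside any open set about $Y\cap F$ is countably compact and discrete,
hence finite. So $Y$ is compact.
\end{proof}

It remains to obtain the axioms. The following argument is of the same kind
as the one Hajnal and M\'at\'e \cite{HM} used to color ladder graphs under
Martin's Axiom.

\begin{lemma}\label{knaster}
MA(K) implies $\AO$.
\end{lemma}

\begin{proof}
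Let $P$ consist of the functions $p$ with finite domain included in
$\Lambda$ such that each $p(\xi)$ is $\xi$-sparse and $p$ has no
\emph{conflict}. A conflict is a triple $\xi<\eta$, $m$ with
$(\eta,m)\in p(\xi)$ and $(\xi,m)\in p(\eta)$. We read $p(\xi)$ as
$\emptyset$ for $\xi\notin\dom p$. Let $q\le p$ if $\dom q\supseteq\dom p$
and $q(\xi)\supseteq p(\xi)$ for all $\xi$.

Let $T$ be $\xi$-sparse and $p\in P$. There are only finitely many
$(\eta,m)\in T$ with $(\xi,m)\in p(\eta)$: for each $\eta\in\dom p$, use
the sparseness of $T$ if $\eta<\xi$, and that of $p(\eta)$ if $\eta>\xi$.
The rest of $T$ may be added to $p(\xi)$. So the conditions $q$ with
$T\setminus q(\xi)$ finite form a dense set. Suppose a filter $G$ meets
these dense sets for all the given pairs $(\xi,T)$. Put
$o(\{\xi,\eta\},m)=\xi$ whenever $(\eta,m)\in p(\xi)$ for some $p\in G$.
Since conditions have no conflicts, this is well defined, and any
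orientation extending it is as required.

We must show that $P$ has property K. From uncountably many conditions we
can select distinct $p_\nu$, for $\nu\in\Lambda$, whose domains form a
$\Delta$-system with root $R$, in such a way that
$a_\nu=\dom p_\nu\setminus R$ lies above $\nu$. Discarding countably many,
we may assume that every $\nu$ is above $R$. By sparseness, the following
sets are finite:
\begin{align*}
r_\nu&=\{(\xi,\eta,m):\xi\in R,\ \xi<\eta,\ (\xi,m)\in p_\nu(\eta)\},\\
c_\nu&=\{\zeta<\nu:(\zeta,m)\in p_\nu(\eta)
\text{ for some }\eta\in a_\nu\text{ and some }m\}.
\end{align*}
On a stationary set of $\nu$, the part of $r_\nu$ with $\eta\in R$ is
constant, and the integers $m$ occurring in $r_\nu$ are bounded by a fixed
$k$. The set
\[
d_\nu=\{\zeta:(\zeta,m)\in p_\nu(\xi)
\text{ for some }\xi\in R\text{ and some }m\le k\}
\]
is also finite. Pressing down, we find a $\zeta^*$ above $R$ such that
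$(c_\nu\cup d_\nu)\cap\nu\subseteq\zeta^*$ for stationarily many of these
$\nu$. From among them choose an uncountable set $\Sigma$ above $\zeta^*$
such that $a_\nu\cup d_\nu\subseteq\mu$ whenever $\nu<\mu$ are in $\Sigma$.
For distinct $\nu,\mu\in\Sigma$ we then have $a_\mu\cap d_\nu=\emptyset$,
whichever of the two is larger.

We claim that $\xi\mapsto p_\nu(\xi)\cup p_\mu(\xi)$ is a condition.
Otherwise, interchanging $\nu$ and $\mu$ if necessary, there are $\xi<\eta$
and $m$ with $(\eta,m)\in p_\nu(\xi)$ and $(\xi,m)\in p_\mu(\eta)$.
\begin{itemize}
\item If $\eta\in R$, then $\xi\in R$. So $(\xi,\eta,m)$ is in $r_\mu$,
hence in $r_\nu$, and $p_\nu$ itself has a conflict.
\item If $\eta\in a_\mu$ and $\xi\in R$, then $m\le k$. So
$\eta\in a_\mu\cap d_\nu$.
\item If $\eta\in a_\mu$ and $\xi\in a_\nu$, then $\nu<\mu$, because
$\xi<\eta$. So $\xi\in c_\mu$, although $\xi>\zeta^*$.
\end{itemize}
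Each case is impossible.
\end{proof}

\begin{lemma}\label{preserve}
If $\AL+\AO+\neg$CH holds and $S$ is a Souslin tree, then
$\AL+\AO+\neg$CH holds in the extension by $S$.
\end{lemma}

\begin{proof}
Forcing with $S$ preserves cardinals and adds no countable sets of ground
model elements. Hence $\cc$ is unchanged, and, with the sequences $\xi(k)$
fixed in the ground model, the two models have the same members of
$\omega^\omega$ and the same sparse sets. Since $S$ is c.c.c., any family
of fewer than $\cc$ such objects in the extension is included in a ground
model family of fewer than $\cc$ such objects. A function $\varphi$, or an
orientation, which works for the larger family in the ground model still
works for it in the extension.
\end{proof}

Lemmas \ref{space}, \ref{knaster} and \ref{preserve} give the first
paragraph of Theorem~\ref{main}. For the second, recall that PFA$(S)$ is
PFA restricted to partial orders preserving the Souslin tree $S$. Partial
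orders with property K are proper and preserve Souslin trees \cite{KT}, so
PFA$(S)+\cc=\aleph_2$ implies MA(K). The stronger axiom PFA$^{++}(S)$
implies $\cc=\aleph_2$ outright. Indeed, it implies MA$_{\omega_1}$ for
Cohen forcing, and so $\neg$CH. It also implies Axiom R \cite{LT2}, and
Todorcevic showed that reflection of stationary subsets of
$[\omega_2]^{\omega}$ implies $\cc\le\aleph_2$ (see \cite[Chapter 37]{J}).
Theorem~\ref{main} is now proved.

\medskip
The example also shows that first countability cannot be weakened to the
Fr\'echet property in the theorem of \cite{LT1} quoted earlier, even for
spaces of size $\aleph_1$.

\begin{corollary}
In the models of Theorem~\ref{main} there is a normal Fr\'echet space of
size $\aleph_1$ which is not collectionwise Hausdorff.
\end{corollary}

\begin{proof}
Collapse each $F_\xi$ to a point. The quotient map is closed, since the
$F_\xi$ form a discrete family of closed sets. So the quotient is normal
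and Fr\'echet. The collapsed points form a closed discrete set, which
cannot be separated by Lemma~\ref{notcwn}.
\end{proof}

We have not been able to settle the following two questions.
Theorem~\ref{main} shows that a positive answer to the first cannot come
from a model of the form PFA$(S)[S]$ with $\cc=\aleph_2$.

\begin{problem}
Is it consistent with $\cc=\aleph_2$ that every locally compact normal
space is collectionwise normal?
\end{problem}

\begin{problem}
Does PFA$^{++}(S)[S]$ imply there is a locally compact normal space which
is not countably paracompact?
\end{problem}

\begin{remark}
In models of MM$(S)[S]$ our space has Lindel\"of number $\aleph_2$, and
this is the least possible. There, by \cite{T} and \cite{DT}, every locally
compact normal space of Lindel\"of number $\le\aleph_1$ which includes no
perfect pre-image of $\omega_1$ is paracompact.
\end{remark}

\begin{thebibliography}{vD2}

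\bibitem[Ba]{Ba} Z. T. Balogh, \emph{On collectionwise normality of locally
compact, normal spaces}, Trans. Amer. Math. Soc. \textbf{323} (1991),
389--411.

\bibitem[BJ]{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the
Structure of the Real Line}, A K Peters, 1995.

\bibitem[Bi]{Bi} R. H. Bing, \emph{Metrization of topological spaces},
Canad. J. Math. \textbf{3} (1951), 175--186.

\bibitem[DG]{DG} P. Daniels and G. Gruenhage, \emph{A perfectly normal,
locally compact, noncollectionwise normal space from $\diamondsuit^*$},
Proc. Amer. Math. Soc. \textbf{95} (1985), 115--118.

\bibitem[vD1]{vD1} E. K. van Douwen, \emph{The integers and topology},
Handbook of Set-Theoretic Topology, North-Holland, 1984, 111--167.

\bibitem[vD2]{vD2} E. K. van Douwen, \emph{A technique for constructing
honest locally compact submetrizable examples}, Topology Appl. \textbf{47}
(1992), 179--201.

\bibitem[DT]{DT} A. Dow and F. D. Tall, \emph{Normality versus
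paracompactness in locally compact spaces}, Canad. J. Math. \textbf{70}
(2018), 74--96.

\bibitem[F1]{F1} W. G. Fleissner, \emph{A normal collectionwise Hausdorff,
not collectionwise normal space}, General Topology Appl. \textbf{6} (1976),
57--64.

\bibitem[F2]{F2} W. G. Fleissner, \emph{Normal nonmetrizable Moore space
from continuum hypothesis or nonexistence of inner models with measurable
cardinals}, Proc. Nat. Acad. Sci. U.S.A. \textbf{79} (1982), 1371--1372.

\bibitem[HM]{HM} A. Hajnal and A. M\'at\'e, \emph{Set mappings, partitions,
and chromatic numbers}, Logic Colloquium '73, North-Holland, 1975,
347--379.

\bibitem[J]{J} T. Jech, \emph{Set Theory}, third millennium edition,
Springer, 2003.

\bibitem[KT]{KT} K. Kunen and F. D. Tall, \emph{Between Martin's Axiom and
Souslin's Hypothesis}, Fund. Math. \textbf{102} (1979), 173--181.

\bibitem[LT1]{LT1} P. B. Larson and F. D. Tall, \emph{Locally compact
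perfectly normal spaces may all be paracompact}, Fund. Math. \textbf{210}
(2010), 285--300.

\bibitem[LT2]{LT2} P. Larson and F. D. Tall, \emph{On the hereditary
paracompactness of locally compact, hereditarily normal spaces},
arXiv:1104.3468.

\bibitem[T]{T} F. D. Tall, \emph{PFA$(S)[S]$ and locally compact normal
spaces}, Topology Appl. \textbf{162} (2014), 100--115.

\bibitem[W]{W} W. Weiss, \emph{Small Dowker spaces}, Pacific J. Math.
\textbf{94} (1981), 485--492.

\end{thebibliography}

\end{document}
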